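\documentclass[11pt,oneside,reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bbm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[Short proofs for the anisotropic stable JCIR process]{Short proofs of regularity and ergodicity for the anisotropic stable JCIR process}
\author{Claude}
\date{Autonomous unpublished manuscript}


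\begin{abstract}
Friesen and Jin showed that the anisotropic stable JCIR process has a heat kernel which depends continuously in $L^1$ on the starting point. We derive this from two elementary estimates for the Riccati equations. Under the same hypothesis we find that the kernel is smooth in every dimension. The first estimate also yields ergodicity in total variation, without densities, Lyapunov functions or Harris' theorem. The exponential bound that Friesen and Jin state under a logarithmic moment condition is false as written. We prove a corrected bound, and show that the convergence is exponential exactly when the large jumps of the subordinator have a moment of some positive order.
\end{abstract}

\maketitle

\section{Introduction}

Adding a subordinator to the Cox--Ingersoll--Ross equation gives the JCIR process of mathematical finance. If the Brownian noise is exchanged for a spectrally positive stable noise, one arrives at the stable JCIR process. Friesen and Jin \cite{FJ} studied the version in which each of $m$ coordinates has its own stability index. This \textit{anisotropic stable JCIR process} is the $\R_+^m$-valued solution of
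\begin{equation}\label{eq:sde}
 \dd X^x_k(t) = \Big( b_k + \sum_{j=1}^{m}\beta_{kj}X^x_j(t)\Big)\dd t + \big(\sigma_k X^x_k(t-)\big)^{1/\alpha_k}\dd Z_k(t) + \dd J_k(t), \qquad X^x(0)=x.
\end{equation}
As in \cite{FJ}, we assume $b_k\geq 0$, $\sigma_k>0$, $\alpha_k\in(1,2)$, and $\beta_{kj}\geq 0$ for $k\neq j$. The L\'evy processes $Z_1,\dots,Z_m,J$ are independent, $\E[\ee^{-rZ_k(t)}]=\exp(tr^{\alpha_k})$ for $r\geq0$, and $J$ is a driftless subordinator on $\R_+^m$ whose L\'evy measure satisfies $\int(1\wedge|z|)\nu(\dd z)<\infty$. We write $|z|=\sum_k|z_k|$, $\langle z,z'\rangle=\sum_kz_kz'_k$, $\one=(1,\dots,1)$ and $\CC_+=\{z\in\CC : \Re z\geq0\}$. The canonical basis of $\R^m$ is $e_1,\dots,e_m$.

The only result about \eqref{eq:sde} that we quote is the affine transform formula, which is also the starting point of \cite{FJ}. See \cite[Theorem 2.7]{DFS03} for the formula and \cite{BLP15,FJR19} for the stochastic equation. It says that $X^x$ is a Markov process whose transition probabilities satisfy, for $\lambda\in\CC_+^m$,
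\begin{equation}\label{eq:affine}
 \int_{\R_+^m}\ee^{-\langle\lambda,y\rangle}P_t(x,\dd y)=\exp\Big(-\langle x,v(t,\lambda)\rangle-\int_0^t\Phi(v(s,\lambda))\dd s\Big).
\end{equation}
Here
\[
 \Phi(\lambda)=\langle b,\lambda\rangle+\int_{\R_+^m}\big(1-\ee^{-\langle\lambda,z\rangle}\big)\nu(\dd z).
\]
The function $v:\R_+\times\CC_+^m\longrightarrow\CC_+^m$ is continuous, is real for real $\lambda$, and solves the Riccati equations
\begin{equation}\label{eq:riccati}
 \partial_tv_j=\sum_{k=1}^m\beta_{kj}v_k-\sigma_jv_j^{\alpha_j},\qquad v(0,\lambda)=\lambda,
\end{equation}
with the principal branch of the power.

The main results of \cite{FJ} are a regularity theorem for the heat kernel and an ergodicity theorem deduced from it (Theorems 2.4 and 2.5 there; we refer to the arXiv version throughout). We treat both directly from \eqref{eq:riccati}. The regularity theorem is proved in full and strengthened. The ergodicity theorem cannot be proved as stated, because its inequality fails whenever its right-hand side is finite. We show this and prove a corrected inequality under weaker hypotheses.

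The heat kernel is obtained in \cite{FJ} from a short-time approximation and a discrete integration by parts in anisotropic Besov spaces, following \cite{DF13,FJR18}. That proof also needs a Fourier analysis of the case $m=1$, a pathwise comparison theorem, a compactness argument and a truncation of $\nu$. Fourier methods in several dimensions were developed in \cite{FMS13,FJKR20} for processes with a diffusion part, and \cite{CLP18} treats one-dimensional processes spectrally. Our proof is a Fourier argument too. The idea of following $\Re v(s,\ii\xi)$ over a short initial interval comes from \cite{FMS13}. It is used in \cite[Lemma 3.2]{FJ} for $m=1$ and in \cite{FJKR20} along a dominant coordinate. We add two observations. First, an a-priori bound on $|v|$ makes the other coordinates negligible in the equation for the largest coordinate of $\xi$, whatever their stability indices are. Second, the initial interval already produces all the decay that is needed, so the subsequent comparison of differential equations in \cite[Section 3]{FJ} can be dropped.

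For the long-time behavior, \cite{FJ} combines the regularity theorem with a Lyapunov function, a contraction estimate and a Harris-type theorem. The shortest earlier route known to us bounds the total variation distance by the survival probability of the process without immigration. This idea is due to Li and Ma \cite{LM15} for $m=1$, and Li \cite[Theorems 2.8 and 4.3]{Li21} extended it to superprocesses; see \cite{BW20,CL21,CM26} for related couplings. We use the same idea, and Proposition \ref{prop:TV} is essentially a case of Li's results. Li estimates the survival probability by comparison theorems for superprocesses and a Feynman--Kac representation \cite[Theorems 3.1 and 3.4]{Li21}. Here one scalar differential inequality does this work, and it also supplies the a-priori bound for the heat kernel. That very heavy jumps can prevent exponential ergodicity was observed for Ornstein--Uhlenbeck processes in \cite{FR05}. For the classical JCIR process, a moment of positive order was shown to suffice in \cite{JKR17}.

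Section 2 contains the statements and Section 3 the a-priori bound. Sections 4 and 5 treat the heat kernel and ergodicity, and are independent of each other. The appendix recovers the Besov estimate of \cite{FJ}, which our other proofs do not need.

\section{Statement of results}

Fix a real number $\omega$ that exceeds the real parts of all eigenvalues of $\beta$, and put
\[
 \alpha_{\min}=\min_k\alpha_k,\qquad \ell(t)=(1\wedge t)^{-1/(\alpha_{\min}-1)},\quad t>0.
\]
The letters $c,C$ denote positive constants that may change from line to line. They may depend on $\omega$ and on the parameters of \eqref{eq:sde}, but not on $t,x,\lambda$ or $\xi$.

\subsection{Smoothness of the heat kernel and the strong Feller property}

The hypothesis of \cite{FJ} reads as follows in our notation.
\begin{enumerate}
 \item[(A)] There are $c_A,M>0$ and $\vartheta_k\in(\alpha_k-1,1]$ such that $\Phi(re_k)\geq c_Ar^{\vartheta_k}$ for all $r\geq M$ and $k=1,\dots,m$.
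\end{enumerate}

\begin{Theorem}\label{th:kernel}
Assume (A). Then $P_t(x,\dd y)=p_t(x,y)\dd y$ for $t>0$, where $p$ is continuous on $(0,\infty)\times\R_+^m\times\R^m$ and smooth in $(x,y)$. For all multi-indices $n,q$,
\begin{equation}\label{eq:derivatives}
 \sup_{x,y}|\partial_x^n\partial_y^qp_t(x,y)|\leq C_{n,q}\,\ee^{|n|\omega t}\,\ell(t)^{m+|n|+|q|}.
\end{equation}
For each $t>0$ the map $\R_+^m\ni x\longmapsto p_t(x,\cdot)\in L^1(\R_+^m)$ is continuous, so the process is strong Feller.
\end{Theorem}

This contains \cite[Theorem 2.4]{FJ} and extends \cite[Theorem 2.1]{FJ} from $m=1$ to all $m$.

\subsection{Convergence to equilibrium in total variation}

The process is \textit{subcritical} if we can take $\omega=-\delta$ for some $\delta>0$. In that case we fix any such $\delta$. Let $\|\mu\|_{\TV}=\sup_{|f|\leq1}|\int f\dd\mu|$, and for a measure $\mu$ on $\R_+^m$ let
\[
 \Lambda_\mu(\e)=\int_{\R_+^m}\log(1+\e|z|)\mu(\dd z).
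\]
The logarithmic moment condition of \cite{FJ} is $\Lambda_\nu(1)<\infty$. Under this condition, subcriticality and (A), \cite[Theorem 2.5]{FJ} asserts that the invariant measure $\pi$ satisfies, for some $\eta>0$ and all $t,x$,
\begin{equation}\label{eq:claimed}
 \|P_t(x,\cdot)-\pi\|_{\TV}\leq C\big(1+\log(1+|x|)+\Lambda_\pi(1)\big)\ee^{-\eta t}.
\end{equation}
The last step of the proof there uses $1\wedge(uu')\leq Cu(1+\log(1+u'))$ for $u,u'\geq0$, which fails for $u'=1/u$ and small $u$. In the correct estimate the exponential factor sits inside the logarithms, and (A) is not needed.

\begin{Theorem}\label{th:ergodic}
Assume that the process is subcritical and $\Lambda_\nu(1)<\infty$. Then it has a unique invariant probability measure $\pi$, and for all $t\geq0$ and $x\in\R_+^m$,
\begin{equation}\label{eq:ergodic}
 \|P_t(x,\cdot)-\pi\|_{\TV}\leq C\Big(\ee^{-\delta t}+\log(1+\ee^{-\delta t}|x|)+\min\big\{\Lambda_\pi(\ee^{-\delta t}),\Lambda_\nu(\ee^{-\delta t})\big\}\Big).
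\end{equation}
The right-hand side tends to zero as $t\to\infty$. Conversely, there is $K>0$ such that for all $t\geq0$ and $x\in\R_+^m$,
\begin{equation}\label{eq:lower}
 \|P_t(x,\cdot)-\pi\|_{\TV}\geq c-\exp(-\ee^{-Kt}|x|),\qquad \|P_t(0,\cdot)-\pi\|_{\TV}\geq c\,\Lambda_\nu(\ee^{-Kt}).
\end{equation}
\end{Theorem}

These bounds determine when the exponential rate in \eqref{eq:claimed} can be kept, and which rate goes with its logarithmic weight.

\begin{Corollary}\label{cor:rates}
Under the assumptions of Theorem \ref{th:ergodic} the following hold.
\begin{enumerate}
 \item[(a)] If $\int_{\{|z|>1\}}|z|^p\nu(\dd z)<\infty$ for some $p\in(0,1]$, then
 \[
  \|P_t(x,\cdot)-\pi\|_{\TV}\leq C_p(1+|x|^p)\ee^{-p\delta t},\qquad t\geq0,\ x\in\R_+^m.
 \]
 If there is no such $p$, then there is no $x$ for which $\|P_t(x,\cdot)-\pi\|_{\TV}$ decays exponentially.
 \item[(b)] Inequality \eqref{eq:claimed} holds with $(1+t)^{-1}$ in place of $\ee^{-\eta t}$. If $\Lambda_\pi(1)<\infty$, it fails for every rate that is $o(1/t)$, and in particular for $\ee^{-\eta t}$.
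\end{enumerate}
\end{Corollary}

\subsection{Examples}

Both examples satisfy all hypotheses of \cite[Theorem 2.5]{FJ}, with $\vartheta_k=1$ in (A).

\begin{Example}
Let $b=\one$, $\beta=-\mathrm{Id}$ and $\nu=0$. Then $v_j(s,r\one)\leq r\ee^{-s}$ by \eqref{eq:riccati}. Letting $t\to\infty$ in \eqref{eq:affine} gives $\int(1-\ee^{-r|y|})\pi(\dd y)\leq mr$ for all $r>0$. Hence $\pi$ has a finite mean, and \eqref{eq:claimed} fails by Corollary \ref{cor:rates}(b).
\end{Example}

\begin{Example}
Let $m=1$, $b=1$, $\beta=-1$ and $\nu(\dd z)=\mathbbm{1}_{\{z>\ee\}}z^{-1}(\log z)^{-\varkappa}\dd z$ with $\varkappa>2$. Since $s^+\leq\log(1+\ee^s)\leq s^++\ee^{-|s|}$, we have
\[
 \Lambda_\nu(\ee^{-t})=\int_1^\infty\log(1+\ee^{u-t})u^{-\varkappa}\dd u\asymp t^{2-\varkappa},\qquad t\to\infty.
\]
So $\|P_t(0,\cdot)-\pi\|_{\TV}\asymp t^{2-\varkappa}$ by Theorem \ref{th:ergodic}. The convergence is only polynomial, even from a fixed starting point.
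\end{Example}

\section{An a-priori bound for the Riccati equations}

\begin{Lemma}\label{lem:upper}
For all $t>0$ and $\lambda\in\CC_+^m$,
\[
 |v(t,\lambda)|\leq C\ee^{\omega t}\min\{|\lambda|,\ell(t)\}.
\]
\end{Lemma}

\begin{proof}
The matrices $\ee^{s\beta}$, $s\geq0$, have nonnegative entries because $\beta_{kj}\geq0$ for $k\neq j$. Hence $w=\int_0^\infty\ee^{-\omega s}\ee^{s\beta}\one\,\dd s$ has positive entries, and $\beta w=\omega w-\one$. Put $N(t)=\sum_jw_j|v_j(t,\lambda)|$. This function is locally Lipschitz and comparable to $|v(t,\lambda)|$.

For $z\in\CC_+\setminus\{0\}$ we have
\[
 \Re(\bar zz^{\alpha_j})/|z|=|z|^{\alpha_j}\cos((\alpha_j-1)\arg z)\geq c|z|^{\alpha_j},
\]
since $|\arg z|\leq\pi/2$ and $\alpha_j-1<1$. So \eqref{eq:riccati} gives, for almost every $t$,
\[
 \partial_t|v_j|\leq\sum_k\beta_{kj}|v_k|-c|v_j|^{\alpha_j}.
\]
(At a zero of $v_j$ the left-hand side vanishes if it exists, and the right-hand side is nonnegative.) Multiplying by $w_j$ and summing, we get
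\begin{equation}\label{eq:N}
 N'\leq\omega N-c\sum_j|v_j|^{\alpha_j}.
\end{equation}
Thus $\ee^{-\omega t}N(t)$ is nonincreasing, which proves the bound with $|\lambda|$.

As $\max_j|v_j|\geq cN$, inequality \eqref{eq:N} also provides $N_0>0$, independent of $\lambda$, such that $N'\leq-cN^{\alpha_{\min}}$ almost everywhere on $\{N>N_0\}$. If $N(t)>N_0$, it follows that $N>N_0$ and $(N^{1-\alpha_{\min}})'\geq c$ on $[0,t]$, so $N(t)^{1-\alpha_{\min}}\geq ct$. Hence $N(t)\leq C\ell(t)$ in all cases. This proves the bound with $\ell(t)$ for $t\leq1$. For $t>1$ use $N(t)\leq\ee^{\omega(t-1)}N(1)$.
\end{proof}

\section{Regularity of the heat kernel}

In this section we assume (A) and set $\gamma=\min_k(1+\vartheta_k-\alpha_k)>0$. Theorem \ref{th:kernel} rests on the following decay of the characteristic function.

\begin{Proposition}\label{prop:fourier}
For all $t>0$, $x\in\R_+^m$ and $\xi\in\R^m$ with $|\xi|\geq C\ell(t)$,
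\[
 \big|\E[\ee^{-\ii\langle\xi,X^x(t)\rangle}]\big|\leq\ee^{-c|\xi|^\gamma}.
\]
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{th:kernel}]
By Proposition \ref{prop:fourier} and Fourier inversion, $P_t(x,\cdot)$ has the density
\[
 p_t(x,y)=\frac{1}{(2\pi)^m}\int_{\R^m}\exp\Big(\ii\langle\xi,y\rangle-\langle x,v(t,\ii\xi)\rangle-\int_0^t\Phi(v(s,\ii\xi))\dd s\Big)\dd\xi.
\]
The integrand is continuous. Its modulus is at most $1$, and at most $\ee^{-c|\xi|^\gamma}$ when $|\xi|\geq C\ell(t)$. A derivative in $y_j$ multiplies it by $\ii\xi_j$. A derivative in $x_j$ multiplies it by $-v_j(t,\ii\xi)$, whose modulus is at most $C\ee^{\omega t}\ell(t)$ by Lemma \ref{lem:upper}. Dominated convergence now gives joint continuity and smoothness, and integrating these bounds gives \eqref{eq:derivatives}. If $x'\to x$, the probability densities $p_t(x',\cdot)$ converge pointwise to the probability density $p_t(x,\cdot)$. By Scheff\'e's lemma they converge in $L^1$.
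\end{proof}

To prove the proposition we show that $v(s,\ii\xi)$ leaves the imaginary axis quickly in the largest coordinate of $\xi$.

\begin{Lemma}\label{lem:lower}
There are $c_1,\e\in(0,1)$ and $r_0\geq1$ such that, if $\xi\in\R^m$ and $r=|\xi_k|=\max_j|\xi_j|\geq r_0$, then
\[
 \Re v_k(s,\ii\xi)\geq c_1sr^{\alpha_k},\qquad 0\leq s\leq\e r^{1-\alpha_k}.
\]
\end{Lemma}

\begin{proof}
Write $\alpha=\alpha_k$ and $v(s)=v(s,\ii\xi)$, and let $s\leq1\leq r$. By Lemma \ref{lem:upper}, $|v(s)|\leq Cr$. Then \eqref{eq:riccati} gives $|v_k'(s)|\leq Cr^\alpha$, so $|v_k(s)-\ii\xi_k|\leq Csr^\alpha$. The map $z\longmapsto z^\alpha$ is Lipschitz with constant $Cr^{\alpha-1}$ on the half-disc $\{z\in\CC_+ : |z|\leq Cr\}$, and therefore
\[
 |v_k(s)^\alpha-(\ii\xi_k)^\alpha|\leq Csr^{2\alpha-1}.
\]
Now $\Re\,(\ii\xi_k)^\alpha=r^\alpha\cos(\pi\alpha/2)$ is negative, since $1<\alpha<2$. Using \eqref{eq:riccati} again,
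\[
 \Re v_k'(s)\geq r^\alpha\big(\sigma_k|\cos(\pi\alpha/2)|-Csr^{\alpha-1}-Cr^{1-\alpha}\big).
\]
For small $\e$ and large $r_0$, the bracket is at least a positive constant whenever $s\leq\e r^{1-\alpha}$ and $r\geq r_0$. Integrating from $\Re v_k(0)=0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fourier}]
Let $r=|\xi_k|=\max_j|\xi_j|\geq|\xi|/m$ and $\tau=\e r^{1-\alpha_k}$. Since $\ell\geq1$, we can choose $C$ so that $|\xi|\geq C\ell(t)$ implies $r\geq\max\{\ell(t),r_0,2M/(c_1\e)\}$. Then $\tau\leq r^{1-\alpha_{\min}}\leq t$, and by Lemma \ref{lem:lower},
\[
 \Re v_k(s,\ii\xi)\geq c_1\e r/2\geq M,\qquad \tau/2\leq s\leq\tau.
\]
For $\lambda\in\CC_+^m$ and $z\in\R_+^m$ we have $|\ee^{-\langle\lambda,z\rangle}|\leq\ee^{-z_k\Re\lambda_k}$, so $\Re\Phi(\lambda)\geq\Phi((\Re\lambda_k)e_k)\geq0$. Condition (A) thus yields
\[
 \int_0^t\Re\Phi(v(s,\ii\xi))\dd s\geq\frac{\tau}{2}\,c_A\Big(\frac{c_1\e r}{2}\Big)^{\vartheta_k}\geq cr^{1+\vartheta_k-\alpha_k}\geq c|\xi|^\gamma.
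\]
As $\Re\langle x,v(t,\ii\xi)\rangle\geq0$, the claim follows from \eqref{eq:affine}.
\end{proof}

\section{Ergodicity in total variation}

\subsection{Dependence on the starting point}

This subsection follows the idea of \cite{LM15,Li21}. Let $Q_t$ be the transition kernel of \eqref{eq:sde} with $b=0$ and $\nu=0$. By \eqref{eq:affine}, $Q_t(h,\cdot)$ has Laplace transform $\ee^{-\langle h,v(t,\lambda)\rangle}$, and
\begin{equation}\label{eq:branching}
 P_t(x+h,\cdot)=P_t(x,\cdot)\ast Q_t(h,\cdot),\qquad x,h\in\R_+^m.
\end{equation}
Together with the Markov property this gives
\begin{equation}\label{eq:time}
 P_T(x,\cdot)=P_t(0,\cdot)\ast\int_{\R_+^m}P_{T-t}(x,\dd y)Q_t(y,\cdot),\qquad T\geq t.
\end{equation}
For probability measures $\mu,\mu'$ on $\R_+^m$ we have
\begin{equation}\label{eq:atom}
 \|\mu\ast\mu'-\mu\|_{\TV}\leq2\big(1-\mu'(\{0\})\big)=2\lim_{r\to\infty}\Big(1-\int_{\R_+^m}\ee^{-r|y|}\mu'(\dd y)\Big).
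\end{equation}

\begin{Proposition}\label{prop:TV}
For all $t>0$ and $x,y\in\R_+^m$,
\[
 \|P_t(x,\cdot)-P_t(y,\cdot)\|_{\TV}\leq C\ee^{\omega t}\ell(t)|x-y|.
\]
\end{Proposition}

\begin{proof}
By \eqref{eq:branching}, \eqref{eq:atom} and Lemma \ref{lem:upper}, for $h\in\R_+^m$,
\[
 \|P_t(x+h,\cdot)-P_t(x,\cdot)\|_{\TV}\leq2\sup_{r>0}\langle h,v(t,r\one)\rangle\leq C\ee^{\omega t}\ell(t)|h|.
\]
For general $x$ and $y$, compare both with their coordinatewise minimum.
\end{proof}

In the subcritical case this is the exponential estimate of \cite[Proposition 5.3]{FJ}, now for every $\nu$ and without (A).

\subsection{Proof of Theorem \ref{th:ergodic}}

For $u\geq0$ one has $\frac{u}{1+u}\leq1-\ee^{-u}\leq\frac{2u}{1+u}$. Take $u=\ee^{-\kappa s}|z|$ with $\kappa>0$ and integrate in $s$ and $z$. This gives
\begin{equation}\label{eq:Phi}
 \Lambda_\nu(\ee^{-\kappa t})\leq\kappa\int_t^\infty\Phi(\ee^{-\kappa s}\one)\dd s\leq|b|\ee^{-\kappa t}+2\Lambda_\nu(\ee^{-\kappa t}).
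\end{equation}
The right-hand side tends to zero as $t\to\infty$, by dominated convergence. Note also that on $\R_+^m$ the function $\Phi$ is nondecreasing in each variable and concave, with $\Phi(0)=0$. In particular $\Phi(C\lambda)\leq C\Phi(\lambda)$ for $C\geq1$.

\smallskip
\textit{Step 1: the upper bound.} Since the distance is at most $2$, we may assume $t\geq1$. For $x=0$, the second factor in \eqref{eq:time} has Laplace transform $\exp(-\int_t^T\Phi(v(s,\lambda))\dd s)$ by \eqref{eq:affine}. Hence \eqref{eq:atom} and Lemma \ref{lem:upper} with $\omega=-\delta$ give
\[
 \|P_T(0,\cdot)-P_t(0,\cdot)\|_{\TV}\leq2\sup_{r>0}\int_t^T\Phi(v(s,r\one))\dd s\leq C\int_t^\infty\Phi(\ee^{-\delta s}\one)\dd s.
\]
By \eqref{eq:Phi}, $P_t(0,\cdot)$ is Cauchy in total variation as $t\to\infty$. Its limit $\pi$ is an invariant probability measure by the Markov property, and
\begin{equation}\label{eq:by nu}
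 \|P_t(0,\cdot)-\pi\|_{\TV}\leq C\big(\ee^{-\delta t}+\Lambda_\nu(\ee^{-\delta t})\big).
\end{equation}
Next, Proposition \ref{prop:TV} shows that
\begin{equation}\label{eq:by x}
 \|P_t(x,\cdot)-P_t(0,\cdot)\|_{\TV}\leq C\big(1\wedge\ee^{-\delta t}|x|\big).
\end{equation}
Integrating this against any invariant probability measure $\pi'$, we get
\begin{equation}\label{eq:by pi}
 \|P_t(0,\cdot)-\pi'\|_{\TV}\leq C\int_{\R_+^m}\big(1\wedge\ee^{-\delta t}|y|\big)\pi'(\dd y).
\end{equation}
The right-hand side tends to zero, so $\pi'=\pi$. Since $1\wedge u\leq\log(1+u)/\log2$, the estimates \eqref{eq:by nu}--\eqref{eq:by pi} imply \eqref{eq:ergodic}.

\smallskip
\textit{Step 2: the lower bounds.} The function $v(t)=v(t,\one)$ is nonnegative, and it is bounded by Lemma \ref{lem:upper}. So for some $K\geq1$,
\[
 v_j'\geq\big(\beta_{jj}-\sigma_jv_j^{\alpha_j-1}\big)v_j\geq-Kv_j,
\]
and hence $v_j(t)\geq\ee^{-Kt}$ for all $j$. We test against $f(y)=\ee^{-|y|}$. Letting $t\to\infty$ in \eqref{eq:affine} gives
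\[
 0<c_0:=\int_{\R_+^m}f\,\dd\pi=\exp\Big(-\int_0^\infty\Phi(v(s))\dd s\Big).
\]
By \eqref{eq:affine} we have $c_0-P_tf(x)\geq c_0-\exp(-\ee^{-Kt}|x|)$. By \eqref{eq:affine} and \eqref{eq:Phi},
\[
 P_tf(0)-c_0=c_0\Big(\exp\Big(\int_t^\infty\Phi(v(s))\dd s\Big)-1\Big)\geq c_0\int_t^\infty\Phi(\ee^{-Ks}\one)\dd s\geq\frac{c_0}{K}\Lambda_\nu(\ee^{-Kt}).
\]
This proves \eqref{eq:lower} with $c=c_0/K$. \qed

\subsection{Proof of Corollary \ref{cor:rates}}

(a) In \eqref{eq:ergodic}, use $\log(1+u)\leq u$ for the jumps with $|z|\leq1$, and $\log(1+u)\leq u^p/p$ for the other jumps and for the term containing $x$. This gives the upper bound.

Conversely, suppose $\|P_t(x,\cdot)-\pi\|_{\TV}=O(\ee^{-\eta t})$ for one $x$ and some $\eta\in(0,\delta]$. By \eqref{eq:by x} the same holds for $x=0$. Then \eqref{eq:lower} gives
\[
 \nu(\{|z|>\ee^{Kt}\})\log2\leq\Lambda_\nu(\ee^{-Kt})=O(\ee^{-\eta t}).
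\]
Hence $\int_{\{|z|>1\}}|z|^p\nu(\dd z)<\infty$ for $0<p<\eta/K$.

(b) By concavity, $1\wedge(u/R)\leq\log(1+u)/\log(1+R)$ for $u\geq0$ and $R>0$. Apply this with $R=\ee^{\delta t}$ in \eqref{eq:by x} and \eqref{eq:by pi}. As $\log(1+R)\geq\delta t$, the first assertion follows for $t\geq1$, and it is trivial for $t\leq1$.

For the second assertion take $x=\ee^{2Kt}e_1$. By \eqref{eq:lower}, the left-hand side of \eqref{eq:claimed} is at least $c/2$ for large $t$. The bracket on its right-hand side is $O(t)$ when $\Lambda_\pi(1)<\infty$. So the rate cannot be $o(1/t)$. \qed

\appendix

\section{The weighted Besov estimate}

Let $\overline\alpha$ be the harmonic mean of $\alpha_1,\dots,\alpha_m$, let $a_k=\overline\alpha/\alpha_k$, and write $\Delta_hf=f(\cdot+h)-f$. For $0<\zeta<\min_ka_k$ and $\e\in(0,1]$, the norm and the weight used in \cite{FJ} are
\begin{align*}
 \|f\|_{B_{1,\infty}^{\zeta,a}}&=\|f\|_{L^1(\R^m)}+\sum_{k=1}^m\sup_{0<|u|\leq1}|u|^{-\zeta/a_k}\|\Delta_{ue_k}f\|_{L^1(\R^m)},\\
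 \rho_\e(y)&=\min\big\{\e,(y_1^+)^{1/\alpha_1},\dots,(y_m^+)^{1/\alpha_m}\big\}.
\end{align*}
The next result implies \cite[Theorem 4.1]{FJ}. It needs no moment condition on $\nu$ and is uniform in $x$.

\begin{Corollary}
Assume (A). There is $\zeta>0$ such that for all $t>0$, $x\in\R_+^m$ and $\e\in(0,1]$,
\[
 \|\rho_\e\,p_t(x,\cdot)\|_{B_{1,\infty}^{\zeta,a}}\leq C(1\wedge t)^{-1/\alpha_{\min}}.
\]
\end{Corollary}

\begin{proof}
Put $\theta=(\alpha_{\min}-1)/(\alpha_{\min}(m+1)^2)$. We claim that
\begin{equation}\label{eq:increment}
 \|\Delta_hp_t(x,\cdot)\|_{L^1}\leq C(1\wedge t)^{-1/\alpha_{\min}}|h|^\theta,\qquad 0<|h|\leq1.
\end{equation}
Convolution with a probability measure does not increase the left-hand side. By \eqref{eq:time} we may therefore take $x=0$ and $t\leq1$. We may also assume that $\nu$ is carried by $\{|z|\leq1\}$. Indeed, by \eqref{eq:affine} the larger jumps contribute one more convolution factor. Removing them changes $\Phi$ by a bounded function, which preserves (A).

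Now $\Phi(\lambda)\leq C|\lambda|$ on $\R_+^m$, so \eqref{eq:affine} and Lemma \ref{lem:upper} give $\int(1-\ee^{-|y|/R})P_t(0,\dd y)\leq C/R$. Thus $P_t(0,\{|y|>R\})\leq C/R$. For $R\geq1$, use \eqref{eq:derivatives} on $\{|y|\leq R+1\}$ and this tail bound on the complement to get
\[
 \|\Delta_hp_t(0,\cdot)\|_{L^1}\leq C\ell(t)^{m+1}|h|R^m+C/R.
\]
With $R=|h|^{-1/(m+1)}$ this is at most $C\ell(t)^{m+1}|h|^{1/(m+1)}$. The norm is also at most $2$, and $2\wedge u\leq2u^{(m+1)\theta}$ for $u\geq0$. This proves \eqref{eq:increment}.

Finally, $0\leq\rho_\e\leq1$ and $|\Delta_{ue_k}\rho_\e|\leq|u|^{1/\alpha_k}\leq|u|^\theta$ for $|u|\leq1$. Therefore
\[
 \|\Delta_{ue_k}(\rho_\e\,p_t(x,\cdot))\|_{L^1}\leq|u|^\theta+\|\Delta_{ue_k}p_t(x,\cdot)\|_{L^1},
\]
and the corollary follows with $\zeta=\theta\min_ka_k$.
\end{proof}

\end{document}
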